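\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\xx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\dd}{\mathbf{d_2}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\EDD}{\mathsf{EDD}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\Ptr}{\Phi_{n,\mathsf{tr}}}

\begin{document}

\title{A short proof of compound Poisson process approximation\\ under $\beta$-mixing and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the compound Poisson approximation theorem of Chenavier and Otto for stabilizing statistics of $\beta$-mixing point processes, in a corrected form. One exceedance is picked at random in each cluster, and the points picked are exchanged for Poisson points one cell at a time. The argument (i) uses neither Stein's method nor Palm couplings, (ii) needs only part of the original assumptions and (iii) removes an exponential factor from the bound. The correction is unavoidable. An example shows that the inequality as originally stated is false, and that neither of the two terms we add can be left out.
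\end{abstract}
\maketitle

\section{Introduction}

Questions about extremes in Stochastic Geometry often lead to a point process of the form
\[
\Xi_n=\sum_{\xx\in\xi^k_{\neq}}\one\{z(\xx)\in n^{1/d}W\}\,g_n(\xx,\xi)\,\delta_{n^{-1/d}z(\xx)}.
\]
Here $\xi$ is a stationary point process in $\R^d$, the function $g_n$ indicates that the $k$-tuple $\xx$ has some rare feature, and $z(\xx)$ is the location of the tuple. The selected locations are called exceedances. If they tend to be isolated, $\Xi_n$ is close to a Poisson process; see \cite{BSY22,O25} for rates when $\xi$ is Poisson. If they come in clusters, the natural approximation is compound Poisson. Limit theorems of this kind are proved in \cite{BMP22,CR18}, and error bounds for random sequences in \cite{BNX02}.

Chenavier and Otto \cite{CO23} stated error bounds in the Wasserstein distance $\dd$ when $\xi$ is exponentially $\beta$-mixing and $g_n$ stabilizes exponentially. Their main result \cite[Theorem 3.2]{CO23} concerns compound Poisson approximation, and \cite[Theorem 3.1]{CO23} is its Poisson counterpart. They use two theorems from the development of Stein's method by Barbour and M{\aa}nsson \cite{BM02}. They also need a comparison of $\xi$ with its Palm versions relative to subprocesses, which rests on a moment inequality of Yoshihara \cite{Y76}. We know of no other proof.

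In this paper, we replace these tools by one device. Give the exceedances independent uniform labels, and call an exceedance an \emph{anchor} if no neighbor has a smaller label. An exceedance whose neighborhood holds $i$ exceedances is an anchor with probability exactly $1/i$. So the anchors, marked by $i$, have precisely the intensity that defines the approximating compound Poisson law. Moreover, anchors repel each other. A small cell contains at most one of them, which makes moment estimates unnecessary, and two anchors are always far enough apart for mixing to apply. It remains to exchange the anchors for Poisson points, one cell at a time. Beyond standard properties of Poisson processes, the proof uses only the Kantorovich--Rubinstein duality.

We do not prove the inequality of \cite[Theorem 3.2]{CO23} in its stated form, because in that form it is false. It omits the cost of shrinking a cluster to a point. It also omits the exceedances that belong to a cluster but lie outside the set in which cluster sizes are measured. We prove it with one added term for each omission (Theorem \ref{th:cp}), and we show that it fails if either term is removed (Proposition \ref{pr:ex}). The term for shrinking is at most of the order of one that already occurs in the original proof. The other term vanishes if cluster sizes are measured in a large enough ball of logarithmic radius. Apart from these two terms, our hypotheses are weaker and our bound is smaller.

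The ingredients are classical. Representing a cluster by one point is the declumping of \cite{A89,AGG90}, and anchors are used in this sense in \cite{BMP22}. Our rule for choosing them is Mat\'ern's second hard-core thinning \cite{M86}. Lemma \ref{le:swap} is a variant of the process bound of Arratia, Goldstein and Gordon \cite{AGG89}, proved by Lindeberg's replacement method. The closest earlier arguments we know are those of Barbour, Novak and Xia \cite{BNX02}, who combine that method with Bernstein blocks, and of Boutsikas \cite{B06}, who treats locally dependent variables by coupling. Lemma \ref{le:cp} is a version of \cite[Theorem 4.6]{BM02}, and the truncation of the stabilization radius is taken from \cite{CO23}. Our contribution is the combination of these ideas in Proposition \ref{pr:anchor}, together with the correction.

Section \ref{sec:prelim} fixes the notation and contains three technical results. The approximation theorems are deduced from them in Section \ref{sec:stab}. Section \ref{sec:ex} gives the counterexample.

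\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions on point processes}

\subsubsection{Point processes}
We write $B_r(z)$ for the closed ball with center $z$ and radius $r$, and $B_r$ if $z$ is the origin $o$. The volume of a Borel set $A$ is $|A|$, and $d(A,B)$ is the Euclidean distance between two sets. A \emph{cell} is a half-open cube of the grid $d^{-1/2}\mathbb Z^d$, so that cells have diameter $1$.

A point process $\Phi$ may have multiple points, and points are always counted with multiplicity. Its restriction to $A$ is $\Phi_A$ and its intensity measure is $\E\Phi$. The law of a Poisson process with intensity measure $\pi$ is $\Po(\pi)$. Let $\pi_1,\pi_2,\dots$ be measures on $\R^d$ with $\sum_i\pi_i(\R^d)<\infty$, which we always assume. Then $\CP(\pi_1,\pi_2,\dots)$ is the law of $\sum_i i\zeta_i$, where the $\zeta_i\sim\Po(\pi_i)$ are independent.

\subsubsection{Distances}
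In the arguments of a distance, we identify a random element with its law. We write $\dtv(X,Y)=\sup_{0\le f\le1}|\E f(X)-\E f(Y)|$. The other distances are those of \cite{BM02,CO23}. Let $d_0(x,y)=\|x-y\|\wedge1$. For finite measures $\mu,\chi$ of the same mass $a>0$, put
\[
d_1(\mu,\chi)=a^{-1}\sup\Big|\int h\,\mathrm d\mu-\int h\,\mathrm d\chi\Big|,
\]
the supremum being over functions $h$ that are $1$-Lipschitz for $d_0$. Put $d_1=1$ if the masses differ, and $d_1(0,0)=0$. By the Kantorovich--Rubinstein duality \cite[Theorem 5.10]{V09}, $d_1(\mu,\chi)$ is the infimum of $\E d_0(X,Y)$ over all couplings of $X\sim\mu/a$ and $Y\sim\chi/a$. For counting measures of equal mass, it is the least average $d_0$-distance in a matching of their points.

For arbitrary finite measures, $\hat d_1(\mu,\chi)$ is the infimum of $d_1(\mu',\chi')$ over $\mu'\le\mu$ and $\chi'\le\chi$, both of mass $\mu(\R^d)\wedge\chi(\R^d)$. Finally, for finite point processes, $\dd(\Phi,\Psi)=\sup_f|\E f(\Phi)-\E f(\Psi)|$, where $f$ is $1$-Lipschitz for $d_1$. Since $d_1\le1$, we have $\dd\le\dtv$. Also $\dd(\Phi,\Psi)\le\E d_1(\Phi,\Psi)$ under any coupling.

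\subsubsection{Beta-mixing}
Let $\beta(X,Y)$ be the total variation distance between the law of $(X,Y)$ and the product of its marginals. It does not increase if $X$ and $Y$ are replaced by functions of them, even if each function uses its own independent source of randomness. By the triangle inequality,
\begin{equation}\label{eq:beta}
\beta(X,Y)\le\beta(X',Y')+3\,\PP\big((X,Y)\ne(X',Y')\big).
\end{equation}
Following \cite{CX23}, a point process $\xi$ has \emph{exponential decay of dependence} ($\EDD$) if, for some $\theta_0\ge0$ and $\theta_1,\dots,\theta_4>0$,
\[
\beta(\xi_A,\xi_B)\le\theta_1(\diam(A)^{\theta_0}\vee1)(\diam(B)^{\theta_0}\vee1)\,e^{-\theta_2d(A,B)}
\]
for all Borel sets with $d(A,B)\ge\theta_3\log(\diam(A)\vee\diam(B)\vee\theta_4)$.

\subsection{Technical results}

\subsubsection{A bound by successive replacement}

\begin{lem}\label{le:swap}
Let $Y_1,\dots,Y_m$ be point processes on $\R^d\times\N$ with at most one point each, and let $p_j=\PP(Y_j\ne0)$. For each $j$, split $\{1,\dots,j-1\}$ into two sets $N_j$ and $F_j$. Then
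\[
\dtv\Big(\sum_jY_j,\Po\Big(\sum_j\E Y_j\Big)\Big)\le\sum_j\Big(p_j^2+\beta\Big(Y_j,\sum_{l\in F_j}Y_l\Big)+2\sum_{l\in N_j}\big(p_jp_l+\PP(Y_j\ne0,Y_l\ne0)\big)\Big).
\]
\end{lem}

\begin{proof}
Take $Z_j\sim\Po(\E Y_j)$, independent of each other and of the $Y$'s. The law of $Y_j$ exceeds that of $Z_j$ only on one-point configurations, where the two laws are $\E Y_j$ and $e^{-p_j}\E Y_j$. Hence $\dtv(Y_j,Z_j)=p_j(1-e^{-p_j})\le p_j^2$.

Replace $Y_m,Y_{m-1},\dots,Y_1$ in turn by $Z_m,Z_{m-1},\dots,Z_1$. The summands already replaced are independent of the rest, so step $j$ costs at most $\dtv(S+Y_j,S+Z_j)$, where $S=\sum_{l<j}Y_l$. Let $S'=\sum_{l\in F_j}Y_l$ and $0\le f\le1$. For $X=Y_j$ or $X=Z_j$, the increments $f(S+X)-f(S)$ and $f(S'+X)-f(S')$ differ by at most $2$, and they agree unless $X\ne0$ and $S\ne S'$. Therefore
\[
|\E f(S+Y_j)-\E f(S+Z_j)|\le|\E f(S'+Y_j)-\E f(S'+Z_j)|+2\PP(Y_j\ne0,S\ne S')+2p_j\PP(S\ne S').
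\]
The first term on the right is at most $\beta(Y_j,S')+p_j^2$: replace $Y_j$ by an independent copy, and then by $Z_j$. For the other two, note that $S\ne S'$ requires $Y_l\ne0$ for some $l\in N_j$.
\end{proof}

\subsubsection{Comparison of two compound Poisson laws}

\begin{lem}\label{le:cp}
With $a_i=\pi_i(\R^d)\wedge\pi'_i(\R^d)$,
\[
\dd\big(\CP(\pi_1,\pi_2,\dots),\CP(\pi'_1,\pi'_2,\dots)\big)\le\sum_{i\ge1}\Big\{|\pi_i(\R^d)-\pi'_i(\R^d)|+(a_i\wedge1)\,\hat d_1(\pi_i,\pi'_i)\Big\}.
\]
\end{lem}

\begin{proof}
Choose $\mu_i\le\pi_i$ and $\mu_i'\le\pi_i'$ of mass $a_i$. If $a_i>0$, choose also a coupling $(X_i,X'_i)$ of $\mu_i/a_i$ and $\mu'_i/a_i$, and put $w_i=\E d_0(X_i,X_i')$. By duality, we can make $w_i$ as close to $\hat d_1(\pi_i,\pi_i')$ as we wish.

Independently for each $i$, draw a Poisson number $M_i$, with mean $a_i$, of independent copies of $(X_i,X'_i)$. For each copy, give the first process an atom of mass $i$ at $X_i$, and the second one at $X'_i$. Complete the two processes by independent compound Poisson processes with parameters $(\pi_i-\mu_i)_i$ and $(\pi'_i-\mu'_i)_i$. These additions are empty outside an event of probability at most $\sum_i|\pi_i(\R^d)-\pi'_i(\R^d)|$. Given $(M_i)_i$, the mean $d_1$-distance between the paired parts is at most
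\[
\sum_{i:\,M_i\ge1}\frac{iM_i}{\sum_l lM_l}\,w_i\le\sum_{i:\,M_i\ge1}w_i .
\]
Since $\PP(M_i\ge1)\le a_i\wedge1$, the claim follows.
\end{proof}

\subsubsection{A general bound for anchors}
Let $\Phi$ be a finite point process in $\R^d$ and let $D$ be a Borel set containing $o$. Given $\Phi$, attach independent labels, uniform on $[0,1]$, to its points. A point $z$ of $\Phi$ is an \emph{anchor} if its label is the smallest among the points of $\Phi$ in $z+D$. Let
\[
\Gamma=\sum_{z\text{ anchor}}\delta_{(z,\,\Phi(z+D))}.
\]
Given $\Phi$, the point $z$ is an anchor with probability $1/\Phi(z+D)$. Hence
\begin{equation}\label{eq:int}
\E\Gamma(A\times\{i\})=\frac1i\,\E\sum_{z\in\Phi}\one\{z\in A,\ \Phi(z+D)=i\}.
\end{equation}

\begin{prop}\label{pr:anchor}
Let $3\le r\le\rho$ and $B_r\subset D\subset B_\rho$. Suppose that $\Phi$ is concentrated on $m$ cells, that $\E\Phi(A)\le\gamma|A|$ for all $A$, and that $\beta(\Phi_A,\Phi_B)\le b$ whenever $d(A,B)\ge r-2$. Put
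\[
\varepsilon=c\,\rho^d\big(\gamma\,\E\Phi(\R^d)+mb\big),
\]
where $c$ is a large enough constant depending only on $d$. Then the following hold.
\begin{enumerate}
\item[(a)] Outside an event of probability at most $\varepsilon$, the points of $\Phi$ split into groups of diameter at most $r$, and each group contains exactly one anchor, whose mark is the size of the group.
\item[(b)] $\dtv(\Gamma,\Po(\E\Gamma))\le2\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_m$ be the cells and $q_j=\E\Phi(Q_j)$. Write $j\sim l$ if $d(Q_j,Q_l)\le3\rho$, allowing $j=l$. Each $j$ is related to $O(\rho^d)$ indices $l$, and $q_l\le\gamma$. So, summing over ordered pairs,
\begin{equation}\label{eq:sum}
\sum_{j\sim l}(q_jq_l+b)\le\varepsilon .
\end{equation}
Let $E_{jl}$ be the event that $\Phi$ has a point in $Q_j$ and a point in $Q_l$ at distance greater than $r$ from each other. This event is impossible unless $d(Q_j,Q_l)\ge r-2$, and in that case the mixing assumption applies. Thus, for all $j$ and $l$,
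\begin{equation}\label{eq:pair}
\PP(E_{jl})\le q_jq_l+b .
\end{equation}

(a) By \eqref{eq:sum} and \eqref{eq:pair}, outside an event of probability at most $\varepsilon$, no two points of $\Phi$ are at a distance in $(r,3\rho]$. Then $\|z-w\|\le r$ is an equivalence relation on the points, and the class of $z$ consists of the points in $z+D$. The only anchor in a class is the point with the smallest label.

(b) Since $B_r\subset D$, two anchors are at distance greater than $r$. So the restriction $Y_j$ of $\Gamma$ to $Q_j\times\N$ has at most one point, and $\{Y_j\ne0,Y_l\ne0\}\subset E_{jl}$ for $l\ne j$. Also $\PP(Y_j\neq0)\le q_j$. Apply Lemma \ref{le:swap} with $N_j=\{l<j:l\sim j\}$. The process $Y_j$ is a function of the labelled points in $Q_j+B_\rho$, and $\sum_{l\in F_j}Y_l$ is a function of those in $\bigcup_{l\in F_j}(Q_l+B_\rho)$. These two sets are at distance at least $\rho$, so each $\beta$-coefficient in the lemma is at most $b$. By \eqref{eq:pair} and \eqref{eq:sum}, the bound of the lemma is at most
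\[
\sum_j(q_j^2+b)+2\sum_{l<j,\ l\sim j}(2q_jq_l+b)\le2\varepsilon.\qedhere
\]
\end{proof}

\section{Process approximation for stabilizing statistics}\label{sec:stab}

We work in the setting of \cite[Section 3]{CO23}. Let $\xi$ be a simple stationary point process in $\R^d$ with the $\EDD$ property. Let $z:(\R^d)^k\to\R^d$ be measurable and translation-covariant, and let $g_n(\xx,\omega)\in\{0,1\}$ be measurable and translation-invariant. For a compact set $W$, put $W_n=n^{1/d}W$ and
\[
\Phi_n=\sum_{\xx\in\xi^k_{\ne}}\one\{z(\xx)\in W_n\}\,g_n(\xx,\xi)\,\delta_{z(\xx)} .
\]
Then $\Xi_n$ is the image of $\Phi_n$ under $z\mapsto n^{-1/d}z$. By stationarity, $\E\Phi_n$ is a multiple $\gamma_n$ of Lebesgue measure on $W_n$. We assume $\gamma_n<\infty$ and write $\lambda_n=n\gamma_n|W|$ for the mean number of exceedances.

We are given a stabilization radius $R_n=R_n(\xx,\omega)\ge\max_i\|x_i-z(\xx)\|$. This means that $g_n(\xx,\omega)=g_n(\xx,\omega\cap B_{R_n}(z(\xx)))$ and that, for every $t$, the event $\{R_n\le t\}$ is determined by $\xx$ and $\omega\cap B_t(z(\xx))$. On this event the value of $R_n$, and hence that of $g_n$, is determined by the same data.

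For $s>0$, let $\Ptr\le\Phi_n$ consist of the exceedances with $R_n\le s\log n$. Our stabilization condition is that, for some $s>0$,
\begin{equation}
T_n:=\E\big[\Phi_n(\R^d)-\Ptr(\R^d)\big]=O(n^{-p}),\tag{$\mathbf S_p$}
\end{equation}
with $p=1$ or $p=3$. It follows from the conditions of \cite{CO23}, which involve a rate $c_{\mathsf{es}}>0$ and apply in particular to the threshold $t=s\log n$.
\begin{itemize}
\item Condition $(\mathbf S)$ there bounds the mean number per unit volume of tuples with $R_n>t$ by $e^{-(c_{\mathsf{es}}-o(1))t}$. This gives $(\mathbf S_1)$ for any $s>2/c_{\mathsf{es}}$.
\item The case $\ell=0$ of condition $(\mathbf S^*)$ there gives the same bound for the mean number of exceedances in $W_n$ with $R_n>t$. This gives $(\mathbf S_3)$ for any $s>3/c_{\mathsf{es}}$.
\end{itemize}
We do not need the cases $\ell\ge1$ of $(\mathbf S^*)$, the positivity of $\gamma_n$, or correlation functions. Given $s$, fix
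\[
r_n=K\log n,\qquad K>2s+\max\{\theta_3/d,\ (3+2\theta_0/d)/\theta_2\}.
\]
Below, $c_1,c_2$ and the implied constants depend only on $d$, $W$, $K$ and the constants in the hypotheses. The constants produced by the proofs in \cite{CO23} also depend on the mixing and stabilization parameters. It suffices to prove our theorems for large $n$, since the remaining $n\ge2$ are covered by enlarging $c_2$.

\begin{lem}\label{le:mix}
Uniformly over Borel sets with $d(A,B)\ge r_n-2$, we have $\beta\big((\Ptr)_A,(\Ptr)_B\big)=O(n^{-3})$.
\end{lem}

\begin{proof}
We may take $A$ and $B$ to be compact subsets of $W_n$. The two restrictions are functions of $\xi$ restricted to $A+B_{s\log n}$ and to $B+B_{s\log n}$. These sets have diameter $O(n^{1/d})$ and are at distance at least $(K-2s)\log n-2$. Since $K-2s>\theta_3/d$, the $\EDD$ property applies for large $n$. It gives the bound $O(n^{2\theta_0/d-\theta_2(K-2s)})=O(n^{-3})$.
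\end{proof}

The set $W_n$ meets $m=O(n)$ cells. We shall use Proposition \ref{pr:anchor} with $r=r_n$, $\rho=O(\log n)$, $\gamma=\gamma_n$ and $b=O(n^{-3})$, in which case
\begin{equation}\label{eq:eps}
\varepsilon=O\big(n\gamma_n^2(\log n)^d+1/n\big).
\end{equation}

\subsection{Poisson approximation}
Let $\Sigma_n=\E\sum_{z\in\Phi_n}\big(\Phi_n(B_{r_n}(z))-1\big)$ be the mean number of ordered pairs of exceedances at distance at most $r_n$.

\begin{thm}\label{th:poi}
Assume $(\mathbf S_1)$. For every finite measure $\pi$ and every $n\ge2$,
\[
\dd(\Xi_n,\Po(\pi))\le|\lambda_n-\pi(\R^d)|+\hat d_1(\E\Xi_n,\pi)+c_1n\gamma_n^2(\log n)^d+\frac{c_2}n+\Sigma_n .
\]
\end{thm}

This corresponds to \cite[Theorem 3.1]{CO23}, where the sum of integrals stands for the pair count $\Sigma_n$. The radius used there is an admissible $r_n$ provided that $\theta_2\theta_3<4d+2\theta_0$, which can be arranged by enlarging $\theta_0$. The term $|\lambda_n-\pi(\R^d)|$ is missing there, but it is needed because $\hat d_1(\mu,2\mu)=0$.

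\begin{proof}
Apply Proposition \ref{pr:anchor} to $\Ptr$ with $D=B_{r_n}$, and let $\Phi^\circ\le\Phi_n$ be the process of anchors without their marks. Every point of $\Ptr$ that is not an anchor carries the larger label in some pair at distance at most $r_n$. So the mean number of points of $\Phi_n-\Phi^\circ$ is at most $T_n+\Sigma_n/2$. This number bounds both $\dtv(\Phi_n,\Phi^\circ)$ and $\dtv(\Po(\E\Phi_n),\Po(\E\Phi^\circ))$. By part (b) of the proposition, $\dtv(\Xi_n,\Po(\E\Xi_n))\le2\varepsilon+2T_n+\Sigma_n$. Now use \eqref{eq:eps} and Lemma \ref{le:cp}.
\end{proof}

\subsection{Compound Poisson approximation}
Let $C_n$ be Borel sets containing $o$ such that
\begin{equation}
\diam(C_n)=O(\log n).\tag{$\mathbf C$}
\end{equation}
As in conditions $(\mathbf C)$ and $(\mathbf S^*)$ of \cite{CO23}, these sets are taken in the original scale. Put
\begin{equation}\label{eq:pin}
\Xi_n^{(i)}=\sum_{z\in\Phi_n}\one\{\Phi_n(z+C_n)=i\}\,\delta_{n^{-1/d}z},\qquad \pi_{n,i}=\frac1i\,\E\Xi_n^{(i)} .
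\end{equation}
Let $L_n$ be the largest distance not exceeding $r_n$ between two points of $\Phi_n$, with $L_n=0$ if there is no such pair. The two correction terms are
\[
u_n=\E\sum_{z\in\Phi_n}\one\big\{\Phi_n\big(z+(B_{r_n}\setminus C_n)\big)>0\big\},\qquad
\sigma_n=n^{-1/d}\,\E L_n .
\]

\begin{thm}\label{th:cp}
Assume $(\mathbf S_3)$ and $(\mathbf C)$. For all parameters $\pi_1,\pi_2,\dots$ and every $n\ge2$,
\begin{multline*}
\dd(\Xi_n,\CP(\pi_1,\pi_2,\dots))\le c_1n\gamma_n^2(\log n)^d+\frac{c_2}{n}+2u_n+\sigma_n\\
+\sum_{i\ge1}\Big\{|\pi_i(\R^d)-\pi_{n,i}(\R^d)|+\min\{1,\pi_i(\R^d),\pi_{n,i}(\R^d)\}\,\hat d_1(\pi_i,\pi_{n,i})\Big\}.
\end{multline*}
The same bound holds without $\sigma_n$ if $\Xi_n$ is replaced by $\Psi_n=\sum_{(z,i)\in\Gamma}i\,\delta_{n^{-1/d}z}$, where $\Gamma$ is the process of marked anchors of $\Phi_n$ for $D=C_n\cup B_{r_n}$.
\end{thm}

\begin{proof}
Since $\PP(\Phi_n\ne\Ptr)\le T_n$, Lemma \ref{le:mix} and \eqref{eq:beta} show that Proposition \ref{pr:anchor} applies to $\Phi_n$ itself. We take $b=O(n^{-3})$, $D=C_n\cup B_{r_n}$ and $\rho=r_n\vee\diam(C_n)$.

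Outside the exceptional event of part (a), $\Psi_n$ arises from $\Xi_n$ by moving each point to the anchor of its group, over a distance of at most $n^{-1/d}L_n$. Hence
\[
\dd(\Xi_n,\Psi_n)\le\varepsilon+\sigma_n .
\]
Define $\nu_i$ like $\pi_{n,i}$ in \eqref{eq:pin}, with $D$ in place of $C_n$. By part (b) and \eqref{eq:int},
\[
\dtv(\Psi_n,\CP(\nu_1,\nu_2,\dots))\le2\varepsilon .
\]
A point $z$ contributes in the same way to $(\nu_i)_i$ and to $(\pi_{n,i})_i$ unless $\Phi_n(z+D)\ne\Phi_n(z+C_n)$, and the mean number of such points is $u_n$. So each of the two families is a common part plus a remainder of total mass at most $u_n$. By superposition,
\[
\dtv\big(\CP(\nu_1,\nu_2,\dots),\CP(\pi_{n,1},\pi_{n,2},\dots)\big)\le2u_n .
\]
The triangle inequality, \eqref{eq:eps} and Lemma \ref{le:cp} give both assertions.
\end{proof}

For comparison, the inequality stated in \cite[Theorem 3.2]{CO23} reads
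\begin{multline}\label{eq:CO}
\dd(\Xi_n,\CP(\pi_1,\pi_2,\dots))\le e^{\lambda_n}\Big(c_1n\gamma_n^2(\log n)^d+\frac{c_2(\log n)^d}{n}\\
+\sum_{i\ge1}\Big\{i\,|\pi_i(\R^d)-\pi_{n,i}(\R^d)|+\min\{\pi_i(\R^d),\pi_{n,i}(\R^d)\}\,\hat d_1(\pi_i,\pi_{n,i})\Big\}\Big).
\end{multline}
Its right-hand side dominates all terms of our bound except $2u_n+\sigma_n$.

The term $u_n$ vanishes if $C_n\supset B_{r_n}$, a choice that $(\mathbf C)$ allows. The proof in \cite{CO23} measures cluster sizes in $C_n$ but decouples outside a larger ball, and it does not account for the exceedances in between. As for the other term, $\sigma_n\le\min\{1,\lambda_n\}\,r_nn^{-1/d}$. A term of order $\lambda_nn^{-1/d}\log n$ does appear in that proof, as the integral of the radius $a_n$, but it is not carried into the statement.

Theorem \ref{th:cp} thus yields \eqref{eq:CO} exactly as stated whenever $u_n+\sigma_n=O((\log n)^d/n)$, for instance if $d=1$ and $C_n\supset B_{r_n}$. For such $C_n$, it also yields \eqref{eq:CO} in every dimension for the collapsed process $\Psi_n$.

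\section{An example: pairs of points at almost unit distance}\label{sec:ex}

We now show that both correction terms are needed. Let $\xi$ be a Poisson process of intensity $1$ in $\R^d$, and take $k=1$, $z(x)=x$ and $W=[0,1]^d$. With $\kappa=|B_1|$, the shell $S_n(x)=\{y:1\le\|x-y\|^d\le1+1/n\}$ has volume $\kappa/n$. Put
\[
g_n(x,\omega)=\one\{\omega(S_n(x))>0\}.
\]
Then $R_n=2$ is a stabilization radius, $\gamma_n=1-e^{-\kappa/n}$ and $\lambda_n\to\kappa$. All hypotheses of \cite[Theorem 3.2]{CO23} hold. In particular the integrals in $(\mathbf S^*)$ vanish for large $n$, as they do for the deterministic radius in \cite[Section 4.1]{CO23}. Let $\CP_n=\CP(\pi_{n,1},\pi_{n,2},\dots)$. Then \eqref{eq:CO} would give $\dd(\Xi_n,\CP_n)=O((\log n)^d/n)$.

\begin{prop}\label{pr:ex}
In this example, the following hold.
\begin{enumerate}
\item[(a)] If $C_n=\{o\}$, then $\liminf_n\dd(\Xi_n,\CP_n)\ge\kappa e^{-\kappa}$.
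\item[(b)] If $C_n\supset B_2$ and $(\mathbf C)$ holds, then $\liminf_n n^{1/d}\,\dd(\Xi_n,\CP_n)\ge\kappa e^{-\kappa}/4$.
\end{enumerate}
\end{prop}

Since $\sigma_n\to0$, part (a) shows that $u_n$ cannot be dropped in any dimension. Part (b) with $C_n=B_{r_n}$, for which $u_n=0$, shows that $\sigma_n$ cannot be dropped when $d\ge2$. In both cases \eqref{eq:CO} fails, even with constants depending on $\xi$ and $(g_n)$. We do not revisit the applications in \cite[Section 4]{CO23}, except to note that the rate in \cite[Theorem 4.3]{CO23} is deduced from \eqref{eq:CO}.

\begin{proof}
Let $H_n$ be the event that some exceedance lies within distance $2$ of the boundary of $W_n$. Then $\PP(H_n)=O(\gamma_nn^{1-1/d})\to0$. The relation $y\in S_n(x)$ is symmetric. So, outside $H_n$, every point of $\Phi_n$ has another one at a distance between $1$ and $2$.

(a) Here $\CP_n=\Po(\E\Xi_n)$, under which the probability of exactly one point tends to $\kappa e^{-\kappa}$. On the other hand, $\PP(\Xi_n(\R^d)=1)\le\PP(H_n)$. The function $\one\{\mu(\R^d)=1\}$ is $1$-Lipschitz for $d_1$, and the claim follows.

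(b) Let $x\in W_n$ be at distance greater than $2$ from the boundary, and let $y\in S_n(x)$. With probability at least $1-2\kappa/n-\gamma_n|C_n|=1-o(1)$, we have $\xi(S_n(x)\cup S_n(y))=0$ and $\Phi_n(x+C_n)=0$. On this event, in the configuration $\xi+\delta_x+\delta_y$, the only point in $S_n(x)$ is $y$, and the only exceedances in $x+C_n$ are $x$ and $y$. We now use the Mecke equation \cite[Theorem 4.4]{LP17}, which states that $\E\sum_{(x,y)\in\xi^2_{\neq}}F(x,y,\xi)=\iint\E F(x,y,\xi+\delta_x+\delta_y)\,\mathrm dy\,\mathrm dx$ for measurable $F\ge0$. It gives
\[
2\pi_{n,2}(\R^d)=\E\Xi_n^{(2)}(\R^d)\ge(1-o(1))\,n\cdot\frac\kappa n=\kappa-o(1).
\]
Let $h=n^{-1/d}$. Define $f(\delta_x+\delta_y)=\frac12(h-\|x-y\|)_+$, and $f(\mu)=0$ if $\mu(\R^d)\ne2$. Since $h\le1$, the function $f$ is $1$-Lipschitz for $d_1$. Outside $H_n$ we have $f(\Xi_n)=0$, so $\E f(\Xi_n)=o(h)$. Under $\CP_n$, the configuration is a single double point with probability
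\[
\pi_{n,2}(\R^d)\exp\Big(-\sum_i\pi_{n,i}(\R^d)\Big)\ge\pi_{n,2}(\R^d)\,e^{-\lambda_n},
\]
and then $f=h/2$. The mean of $f$ under $\CP_n$ is therefore at least $(\kappa e^{-\kappa}/4-o(1))\,h$.
\end{proof}

\end{document}
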